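\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sX}{\mathsf X}
\newcommand{\pt}{\mathbf p}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\chH}{\operatorname{ch}^{\mathrm H}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
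\newcommand{\Res}{\operatorname{Res}}
\newcommand{\SO}{\mathrm{SO}}

\title[Virasoro constraints determine descendent integrals]{Virasoro constraints and monodromy determine the descendent integrals of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang proved the Virasoro constraints for moduli spaces of stable sheaves of positive rank on a K3 surface. We prove a converse: up to a scalar, integration over the moduli space is the only monodromy invariant solution of these constraints. We also embed them in a $551$-dimensional family of constraints, which holds in every rank and spans all linear relations among descendent integrals. Finally, for any simply connected surface with $p_g>0$, we find all solutions that are invariant under the special orthogonal group of a non-degenerate subspace of $H^2$ strictly containing $H^{2,0}\oplus H^{0,2}$.
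\end{abstract}

\maketitle

\section{Introduction}
Virasoro constraints are linear relations among descendent integrals. They appeared first in Gromov--Witten theory and were later carried over to moduli spaces of sheaves. Work on the sheaf side has mainly asked whether the relations hold. This paper asks how much they say, and whether there are more of them. I start with the Gromov--Witten examples which suggest these questions, and then review what is known for surfaces.

\subsection{Virasoro constraints and reconstruction in Gromov--Witten theory}
When the target is a point, the Virasoro constraints of Witten and Kontsevich determine every descendent invariant. Eguchi, Hori and Xiong \cite{EHX} proposed constraints for more general targets, and there further input is needed. For target curves, Okounkov and Pandharipande \cite{OP} proved the constraints and found additional ones attached to the odd cohomology, with the monodromy of the curve as one of their tools. The enlarged system reduces the theory to descendents of the point class.

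\subsection{Virasoro constraints for sheaves on surfaces}
Constraints for Hilbert schemes of points on toric surfaces were deduced from the stable pairs theory of $3$-folds in \cite{MOOP}. Moreira \cite{Mo} extended them to all surfaces with $H^1=0$. Van Bree \cite{vB} conjectured a higher rank version for surfaces with only $(p,p)$-cohomology, which was proved by Bojko, Lim and Moreira \cite{BLM}. Wang \cite{Wa} proved the constraints for K3 surfaces in every positive rank, and a variant in rank $0$. He reduced them to Moreira's theorem by means of Markman's monodromy operators \cite{Ma}, in the form given by Oberdieck \cite{Ob}.

Thus the descendent integrals of a moduli space $M$ of stable sheaves on a K3 surface satisfy two systems of linear equations: the Virasoro constraints, and invariance under Markman's operators.

\begin{question}
Does every linear relation among the descendent integrals of $M$ follow from these two systems?
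\end{question}

Theorem \ref{main} shows that the answer is yes, in every rank and dimension. The integrals were already computable, by \cite{Ob} together with \cite{EGL} or \cite{LS}. What is proved here is that the constraints characterize them up to one scalar.

The same theorem enlarges the constraints. Let $\Lambda$ be the complexified Mukai lattice and $v$ the Mukai vector. The operators of \cite{Wa} turn out to depend on the Hodge structure only through the tensor $\overline\sigma\otimes\sigma$, where $\sigma$ is the holomorphic $2$-form. Moreira \cite{Mo} noted that one may exchange $\sigma$ and $\overline\sigma$. I will show that \emph{any} tensor of trace $1$ in $v^\perp\otimes\Lambda$ gives valid constraints. These tensors form an affine space of dimension $23\cdot24-1=551$. The resulting constraints determine the integrals up to a scalar with no symmetry assumption.

Theorem \ref{general} treats an arbitrary simply connected surface with $p_g>0$. It gives an explicit list of monomials on which a solution of the constraints with orthogonal symmetry can be prescribed freely, and which determine it. For K3 surfaces it shows that Theorem \ref{main} fails if Markman's operators are replaced by the isometries of $H^2(S)$. Theorem \ref{general} describes the solutions of the constraints. I do not prove here that virtual classes of higher rank on other surfaces are among them.

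The idea is to compare a Virasoro operator with its conjugates under the symmetry group. Their differences give one constraint for each traceless matrix and each degree. The leading parts of these constraints are vector fields on a space of formal arcs, and they move an arc freely among those with the same non-zero tangent vector. This forces the leading term of a solution to be a power of the quadratic form, as in the Fujiki relation. A Gaussian functional realizes all such leading terms. The remaining degenerate solutions are excluded by a positivity argument.

Section 2 defines the operators and states the theorems. Section 3 recalls Markman's theorem. Section 4 constructs the Gaussian solution. Theorem \ref{general} is proved in Section 5, and Theorem \ref{main} in Section 6.

\section{Virasoro constraints}
Let $S$ be a simply connected smooth projective surface with $p_g>0$, and let $\pt$ be the class of a point. Give $\Lambda=H^*(S,\C)$ the Mukai pairing $(x,y)=-\int_Sx^\vee y$, where $\vee$ changes the sign of $H^2$. Let $\{\sigma_c\}$ be a basis of $H^{2,0}(S)$ and $\{\overline\sigma_c\}$ the dual basis of $H^{0,2}(S)$.

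Let $M$ be a projective moduli space of Gieseker stable sheaves of rank $r$, with fixed determinant and Chern character, and let $\mathcal F$ be a (twisted) universal sheaf. If $S$ is a K3 surface, I assume as in \cite{Ob} that the Mukai vector is primitive and effective and that the polarization is generic, and I write $\dim M=2n$. The case $r=0$ is considered only for K3 surfaces.

\subsection{The operators attached to the Hodge structure}
Suppose that $r>0$, and put $\overline{\mathcal F}=\mathcal F\otimes(\det\mathcal F)^{-1/r}$. Let $\D^S$ be the polynomial algebra on symbols $\chH_i(\gamma)$, $i\ge0$, which are linear in $\gamma\in\Lambda$. Symbols with $i<0$ are zero. For $\gamma\in H^{p,q}(S)$, the symbol $\chH_i(\gamma)$ is realized on $M$ as $\pi_{M*}(\ch_{i+2-p}(\overline{\mathcal F})\,\pi_S^*\gamma)$. For $k\ge-1$ one sets $\cL_k=R_k+T_k+S_k$, where:
\begin{itemize}
\item $R_k$ is the derivation with $R_k\chH_i(\gamma)=\prod_{j=0}^k(i+j)\,\chH_{i+k}(\gamma)$;
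\item $T_k$ is multiplication by $\sum_{i+j=k}\sum_t(-1)^{p_t}\,i!\,j!\,\chH_i(\gamma_t^L)\chH_j(\gamma_t^R)$, for a K\"unneth decomposition $\Delta_*\td_S=\sum_t\gamma_t^L\otimes\gamma_t^R$ with $\gamma_t^L\in H^{p_t,q_t}(S)$;
\item with $R_{-1}[\delta]$ the derivation $\chH_i(\gamma)\mapsto\chH_{i-1}(\delta\gamma)$,
\[
S_kD=-\frac{(k+1)!}{r}\Big(R_{-1}\big(\chH_{k+1}(\pt)D\big)+\sum_cR_{-1}[\overline\sigma_c]\big(\chH_{k+1}(\sigma_c)D\big)\Big).
\]
\end{itemize}

\begin{theorem}[{Moreira \cite[Theorem 5]{Mo}, Wang \cite[Theorem 2.2]{Wa}}]\label{known}
If $M$ is a Hilbert scheme of points on $S$, or if $S$ is a K3 surface and $r>0$, then $\int_M\cL_kD=0$ for all $k\ge-1$ and $D\in\D^S$.
\end{theorem}

Only the case of Hilbert schemes, which is due to Moreira, is used in the proofs.

\subsection{Descendents}
If $r>0$, put
\[
U=\ch(\overline{\mathcal F})\Big(1+\frac{1+p_g}{2}\,\pt\Big),\qquad \epsilon=-\pt/r .
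\]
Let $U_k$ be the component of $U$ in $H^{2k}(M)\otimes\Lambda$, and let $v=U_0$. On a K3 surface, $v$ is the image of the Mukai vector under the isometry $e^{-c_1/r}$. One has
\begin{equation}\label{eps}
(v,\epsilon)=1,\qquad(\epsilon,\epsilon)=0,\qquad(U_1,\epsilon)=0 .
\end{equation}
If $r=0$, let $v$ be the Mukai vector and choose an isotropic $\epsilon$, orthogonal to $H^{2,0}\oplus H^{0,2}$, with $(v,\epsilon)=1$. Then put $U=e^\lambda\ch(\mathcal F)\sqrt{\td_S}$, with $\lambda\in H^2(M,\C)$ determined by \eqref{eps}. In both cases let
\[
\Lambda_0=\langle v,\epsilon\rangle^\perp,\qquad d=(v,v)+p_g+1 .
\]
Thus $d$ is the virtual dimension of $M$, and $\Lambda_0=H^2(S,\C)$ when $r>0$.

Let $\D_v$ be the graded polynomial algebra on symbols $\tau_k(\gamma)$ of degree $k\ge1$, which are linear in $\gamma\in\Lambda$. Define $\tau_k\in\D_v\otimes\Lambda$ by $\tau_k(\gamma)=(\tau_k,\gamma)$, and set $\tau_0=v$. Integrals of elements of $\D_v$ over $M$ are taken by substituting $k!\,U_k$ for $\tau_k$. Write
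\[
u_k=\tau_k(\epsilon),\qquad u=u_1 .
\]
A linear functional on $\D_v$ is \emph{normalized} if it vanishes on the ideal $(u)$. By \eqref{eps}, integration is normalized.

Let $\partial$ be the derivation $\tau_k\mapsto k\tau_{k-1}$, and let $\D_v^0=\ker\partial$. Multiplying $U$ by $e^\lambda$, with $\lambda\in H^2(M,\C)$, acts on descendents by $e^{\lambda\partial}$. So it does not change the realization of $\D_v^0$. Since $\partial u=1$, one has $\D_v=\D_v^0[u]$, and
\[
\eta=\sum_{j\ge0}\frac{(-u)^j}{j!}\,\partial^j
\]
is the projection to $\D_v^0$ along $(u)$. Normalized functionals are those with $\phi=\phi\circ\eta$.

\subsection{A family of Virasoro operators}
Let $x\in v^\perp$ and $y\in\Lambda$. Define operators on $\D_v$ as follows.
\begin{itemize}
\item For $k\ge-1$, let $\sR_k$ be the derivation $\tau_i\mapsto i\tau_{i+k}$, and let
\[
\sL_k=\sR_k-\sum_{i+j=k,\ i,j\ge0}(\tau_i,\tau_j).
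\]
\item For $k\ge0$, let $\sX_k(x,y)$ be the derivation
\[
\tau_i(\gamma)\longmapsto(x,\gamma)\,\tau_{i+k}(y)-\frac{i}{i+k}\,(y,\gamma)\,\tau_{i+k}(x)\qquad(i\ge1).
\]
\item For $k\ge0$, let $\Theta_k(x,y)=2\sum_{j=1}^k\frac1j\tau_j(x)\tau_{k-j}(y)$, and let
\begin{equation}\label{defJ}
\sJ_k(x,y)=\sX_k(x,y)+\Theta_k(x,y)-\tau_k(y)\sX_0(x,\epsilon)-(x,y)\,u_k+(\epsilon,y)\,\tau_k(x).
\end{equation}
\end{itemize}
Extend these linearly to tensors $A\in v^\perp\otimes\Lambda$, and let $\tr(x\otimes y)=(x,y)$. For $k\ge-1$ put
\begin{equation}\label{defL}
\sP_k^A=\sL_k+(k+1)\sJ_k(A),\qquad\cL_k^A=\sP_k^A-\partial\circ[\sP_k^A,u].
\end{equation}
Here $[\sP_k^A,u]$ is multiplication by an element of $\D_v$. In particular $\sP^A_{-1}=\partial$ and $\cL^A_{-1}=0$. If $A\in\Lambda_0\otimes\Lambda_0$, then $\sJ_k(A)$ commutes with $u$, so
\begin{equation}\label{simple}
\cL_k^A=\sL_k+(k+1)\sJ_k(A)-\partial\circ u_{k+1}.
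\end{equation}
The Hodge structure supplies one such tensor, of trace $p_g$:
\[
A_S=\sum_c\overline\sigma_c\otimes\sigma_c .
\]

For $r>0$, define a surjective homomorphism $\iota:\D^S\to\D_v$ by
\[
\iota\big(\chH_i(\gamma)\big)=-\frac1{j!}\,\tau_j\Big(\gamma^\vee\big(1-\tfrac{1+p_g}{2}\pt\big)\Big),\qquad\gamma\in H^{p,q}(S),\quad j=i+\frac{q-p}{2},
\]
the value being $0$ if $j<0$. It is compatible with the two realizations on $M$.

\begin{lemma}\label{compare}
If $r>0$, then $\iota\circ\cL_k=\cL_k^{A_S}\circ\iota$ for all $k\ge-1$.
\end{lemma}

\begin{proof}
Both sides vanish for $k=-1$, so let $k\ge0$. Take $\gamma$ of type $(p,p)$, $\sigma\in H^{2,0}$, $\overline\sigma\in H^{0,2}$ and $i\ge1$. Under $\iota$, the derivation $R_k$ becomes
\[
\tau_i(\gamma)\mapsto i\tau_{i+k}(\gamma),\quad\tau_i(\sigma)\mapsto(i+k+1)\tau_{i+k}(\sigma),\quad\tau_i(\overline\sigma)\mapsto\frac{i(i-1)}{i+k}\tau_{i+k}(\overline\sigma).
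\]
This is $\sR_k+(k+1)\sX_k(A_S)$. On the same generators, $R_{-1}$ becomes $\partial$ and $\frac1rR_{-1}[\overline\sigma]$ becomes $\sX_0(\overline\sigma,\epsilon)$. So $S_k$ becomes
\[
-\partial\circ u_{k+1}-(k+1)\sum_c\big(\tau_k(\sigma_c)\sX_0(\overline\sigma_c,\epsilon)+u_k\big).
\]
The generators which $\iota$ sends to constants are killed by all these derivations, except for $\chH_1(\sigma)$. On this one, $R_k$ contributes $(k+1)\tau_k(\sigma)$ and the derivation part of $S_k$ contributes the opposite. Finally, the terms of $T_k$ containing $c_1(S)$ cancel in pairs, and
\[
\iota(T_k)=-\sum_{i+j=k}(\tau_i,\tau_j)+2\sum_c\sum_{j=1}^k\Big(1+\frac{k-j+1}{j}\Big)\tau_j(\overline\sigma_c)\tau_{k-j}(\sigma_c).
\]
The second term is $(k+1)\Theta_k(A_S)$. Adding up gives \eqref{simple}.
\end{proof}

\begin{lemma}\label{bracket}
For $m\ge-1$ one has $[\sL_m,\sL_k]=(k-m)\sL_{k+m}$ and $[\sL_m,\sJ_k(A)]=k\sJ_{k+m}(A)$.
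\end{lemma}

\begin{proof}
The first formula is the usual relation for free bosons. For the second, take $A=x\otimes y$ and omit it from the notation. The last two terms of \eqref{defJ} transform correctly, and the case $m=0$ is homogeneity.

Let $m=-1$, and let $\partial_x$ be the derivation $\tau_i(\gamma)\mapsto\delta_{i1}(x,\gamma)$. Since $(v,x)=0$,
\[
[\partial,\sX_k]=k\sX_{k-1}+\tau_k(y)\partial_x,\qquad[\partial,\sX_0(x,\epsilon)]=\partial_x,\qquad\partial\Theta_k=k\Theta_{k-1}.
\]
The two terms containing $\partial_x$ cancel in $[\partial,\sJ_k]$.

Let $m\ge1$. On generators one finds $[\sR_m,\sX_k]=k\sX_{k+m}$, which settles the derivation parts. It remains to check that
\[
\sR_m\Theta_k+\big(\sX_k-\tau_k(y)\sX_0(x,\epsilon)\big)\sum_{i+j=m}(\tau_i,\tau_j)=k\Theta_{k+m}.
\]
For $1\le j\le k+m$, the coefficients of $2\tau_j(x)\tau_{k+m-j}(y)$ in the three terms on the left are
\[
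1_{j>m}+\frac{k-j}{j}\,1_{j\le k},\qquad1_{j<m}+\frac{k-j}{j}\,1_{j>k},\qquad1_{j=m}.
\]
Their sum is $k/j$, as required.
\end{proof}

In particular $[\partial,\sP_k^A]=(k+1)\sP_{k-1}^A$. Therefore
\[
\sP^A_{\mathrm{inv}}=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\sP^A_{j-1}\partial^j
\]
takes values in $\D_v^0$. This construction and the next lemma follow \cite[Proposition 2.16]{BLM}.

\begin{lemma}\label{gauge}
A normalized functional $\phi$ satisfies $\phi\circ\cL_k^A=0$ for all $k$ if and only if $\phi\circ\sP^A_{\mathrm{inv}}=0$.
\end{lemma}

\begin{proof}
The elements $c_k=[\sP_k^A,u]$ satisfy $\partial c_k=(k+1)c_{k-1}$, so the sum $\sum_j\frac{(-1)^j}{j!}\partial(c_{j-1}\partial^jD)$ telescopes to zero. Hence $\sP^A_{j-1}$ may be replaced by $\cL^A_{j-1}$ in the definition of $\sP^A_{\mathrm{inv}}$. Each $\cL_k^A$ commutes with $u$. For $D\in\D_v^0$ it follows that $\sP^A_{\mathrm{inv}}(u^jD)\equiv(-1)^j\cL^A_{j-1}D$ modulo $u$. Now use $\D_v=\D_v^0[u]$.
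\end{proof}

\subsection{The main results}
A \emph{solution} is a normalized functional $\phi:\D_v\to\C$ with $\phi\circ\cL_k^{A_S}=0$ for all $k\ge-1$. By Lemma \ref{compare}, for $r>0$ these are the equations of Theorem \ref{known}.

Let $G$ be the stabilizer of $v$ in $\SO(\Lambda)$. It acts on $\D_v$ by $g\tau_k(\gamma)=\tau_k(g\gamma)$ and commutes with $\partial$. It is connected, and its Lie algebra is spanned by the operators $\sX_0(x,y)$ with $x,y\in v^\perp$. Call a normalized functional \emph{monodromy invariant} if its restriction to $\D_v^0$ is $G$-invariant.

\begin{theorem}\label{main}
Let $S$ be a projective K3 surface, and let $M$ be a moduli space as above, of any rank and any dimension.
\begin{enumerate}
\item[(i)] For every $A\in v^\perp\otimes\Lambda$ with $\tr A=1$, every $k\ge-1$ and every $D\in\D_v$,
\[
\int_M\cL_k^AD=0 .
\]
\item[(ii)] The monodromy invariant solutions are exactly the multiples of $\int_M$.
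\item[(iii)] The relations in \textup{(i)} are all the linear relations among descendent integrals:
\[
\Big\{D\in\D_v:\int_MD=0\Big\}=u\,\D_v+\sum_{k\ge0}\ \sum_{\tr A=1}\cL_k^A\,\D_v .
\]
\end{enumerate}
\end{theorem}

Wang's theorem is the case $r>0$, $A=A_S$ of (i).

Now let $S$ be arbitrary again. Let $V\subset\Lambda_0$ be a non-degenerate subspace which strictly contains $H^{2,0}\oplus H^{0,2}$. The group $\SO(V)$ acts on $\Lambda$, trivially on $V^\perp$. Fix a non-isotropic $x_0\in V$ and a basis $\{\gamma_l\}$ of $V'=V^\perp\cap\Lambda_0$. The \emph{basic monomials} are of two types, empty products being allowed:
\begin{enumerate}
\item[(I)] products of factors $\tau_i(\gamma_l)$ with $i\ge1$ and factors $u_i$ with $i\ge2$;
\item[(II)] products of a power $\tau_1(x_0)^{2j}$ with $j\ge1$ and factors $\tau_i(\gamma_l)$ with $i\ge1$.
\end{enumerate}
For $r>0$, the $u_i$ are the descendents of the point class, and $\tau_1(x_0)$ is Donaldson's class $\mu(x_0)$, up to scalars.

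\begin{theorem}\label{general}
Let $S$ be a simply connected smooth projective surface with $p_g>0$. Every assignment of complex numbers to the basic monomials of degree $d$ extends to a unique $\SO(V)$-invariant solution.
\end{theorem}

\begin{remark}
Take a K3 surface, $r>0$, $n\ge1$ and $V=H^2(S,\C)$. By Theorem \ref{general}, the $\SO(V)$-invariant solutions form a space of dimension $1+p(2n)-p(2n-1)\ge2$, where $p$ is the partition function. So $G$ cannot be replaced by $\SO(H^2(S,\C))$ in Theorem \ref{main}(ii).
\end{remark}

\begin{remark}
Descendent integrals over Hilbert schemes of points are universal polynomials in the intersection numbers of the insertions and the Chern classes of $S$; see \cite{EGL} and \cite[Section 3]{Mo}. So they are $\SO(V)$-invariant if $V\perp K_S$. By Theorems \ref{known} and \ref{general}, they are then determined by the integrals of the basic monomials.
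\end{remark}

\section{Markman's monodromy operator}
For a moduli space of dimension greater than $2$ on a K3 surface, let $\widetilde U$ be the unique class $e^\lambda U$, with $\lambda\in H^2(M,\C)$, such that $(\widetilde U_1,v)=0$.

\begin{theorem}[{Markman \cite{Ma}; see \cite[Theorem 2.4]{Ob}}]\label{markman}
Let $M$ and $M'$ be moduli spaces as in Section 2 on K3 surfaces, of dimension greater than $2$. Let $g:\Lambda\to\Lambda'$ be a complex isometry with $g(v)=v'$. Then there is an isomorphism of graded rings $\gamma(g):H^*(M,\C)\to H^*(M',\C)$ which preserves integrals and satisfies $(\gamma(g)\otimes g)\widetilde U=\widetilde U'$.
\end{theorem}

The references do not include the factor $e^{-c_1/r}$ in $U$. It acts on $\Lambda$ by an isometry, so it can be absorbed into $g$. Since $U$ and $\widetilde U$ give the same realization of $\D_v^0$, the theorem implies
\begin{equation}\label{transport}
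\int_MD=\int_{M'}gD\qquad\text{for all }D\in\D_v^0 .
\end{equation}
In particular, $\int_M$ is monodromy invariant.

\section{A Gaussian solution}
Let $a,q$ be variables of degrees $1,2$, and put
\[
z=a+w+q/w,\qquad\alpha=a+2\sqrt q,\qquad\beta=a-2\sqrt q .
\]
For $g=\sum g_iz^i\in\Lambda[z]$, write $\tau(g)=\sum\tau_i(g_i)$, and let $\hat g_j$ be the coefficient of $w^j$ in $g$. Then $\hat g_{-j}=q^j\hat g_j$. Let $f=\sum_{i\ge1}f_iz^i$ have indeterminate coefficients in $\Lambda$. Define a degree preserving linear map $\E:\D_v\to\C[a,q]$ by
\begin{equation}\label{defZ}
\E\big(e^{\tau(f)}\big)=Z:=\exp\Big((v,\hat f_0)-\frac12\sum_{j\ge1}jq^j(\hat f_j,\hat f_j)\Big).
\end{equation}
This map is compatible with isometries of the pair $(\Lambda,v)$. Its covariance is modelled on the two-point function of a one-cut matrix model \cite{AJM}. The same curve governs the $U(1)$ instanton sums of Marshakov and Nekrasov \cite{MN}.

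\begin{proposition}\label{ward}
Let $N=\dim\Lambda$ and $A\in v^\perp\otimes\Lambda$. Then
\begin{align}
\E\circ\sJ_k(A)&=-\tr A\cdot\frac{\alpha^k+\beta^k}{2}\,\E,\label{wardJ}\\
\E\circ\sL_k&=\Big(\alpha^{k+1}\partial_\alpha+\beta^{k+1}\partial_\beta+\frac{N(k+1)}{16}(\alpha^k+\beta^k)\label{wardL}\\
&\qquad\qquad-\Big((v,v)+\frac N8\Big)\frac{\alpha^{k+1}-\beta^{k+1}}{\alpha-\beta}\Big)\E .\notag
\end{align}
\end{proposition}

\begin{proof}
It is enough to evaluate both sides on $e^{\tau(f)}$ with $f$ a polynomial. Write $\langle D\rangle=\E(De^{\tau(f)})/Z$. Differentiating \eqref{defZ} gives
\begin{equation}\label{moments}
\begin{aligned}
\langle\tau(g)\rangle&=(v,\hat g_0)-\sum_{j\ge1}jq^j(\hat f_j,\hat g_j),\\
\langle\tau(g)\tau(h)\rangle_c&:=\langle\tau(g)\tau(h)\rangle-\langle\tau(g)\rangle\langle\tau(h)\rangle=-\sum_{j\ge1}jq^j(\hat g_j,\hat h_j).
\end{aligned}
\end{equation}
Expand all functions at $z=\infty$, on the branch $w\sim z$, and let $\Res$ be the coefficient of $z^{-1}$. Put $Y=w-q/w$. Then $Y^2=(z-\alpha)(z-\beta)$ and $dw/w=dz/Y$, so $\hat g_j=\Res\,gw^{-j}/Y$. Introduce the series
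\[
W=\sum_{i\ge0}\tau_iz^{-i-1},\qquad\varphi=\sum_{i\ge1}\frac{\tau_i}{i}z^{-i},\qquad f_-=\sum_{j\ge1}\hat f_{-j}w^{-j}.
\]
Let $x\in v^\perp$ and $y\in\Lambda$, and note that $(x,\varphi)'=-(x,W)$. By \eqref{moments},
\[
\langle W\rangle=v/Y+f_-',\qquad\langle(x,\varphi)\rangle=-(x,f_-),
\]
and
\begin{align*}
\langle(W,W)\rangle_c&=-\frac N{Y^2}\sum_{j\ge1}j\frac{q^j}{w^{2j}}=-\frac{Nq}{Y^4},\\
\langle(x,\varphi)(y,W)\rangle_c&=-\frac{(x,y)}Y\sum_{j\ge1}\frac{q^j}{w^{2j}}=-(x,y)\frac{z-a-Y}{2Y^2}.
\end{align*}
The function $\psi=f-\hat f_0-2f_-=\sum_{j\ge1}\hat f_j\big(w^j-(q/w)^j\big)$ is $Y$ times a polynomial in $z$. Hence $\chi=v-Y\psi'/2$ is a polynomial in $z$, and
\[
\langle W\rangle-f'/2=\chi/Y,\qquad\langle(x,f+2\varphi)\rangle=(x,\hat f_0+\psi).
\]

The first two terms of \eqref{defJ} multiply $e^{\tau(f)}$ by $\Res z^k(x,f+2\varphi)(y,W-f'/2)$. Since $(x,\psi)(y,\chi)/Y$ is a polynomial, applying $\langle\ \rangle$ gives
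\begin{equation}\label{firsttwo}
(x,\hat f_0)\langle\tau_k(y)\rangle+(x,y)\Res\frac{z^k}{Y}-(x,y)\Res\frac{z^k(z-a)}{Y^2}.
\end{equation}
The other three terms, applied to $e^{\tau(f)}$, give minus the derivative of $\tau_k(y)e^{\tau(f)}$ when $y$ and $f$ are moved by the infinitesimal rotation $\gamma\mapsto(x,\gamma)\epsilon-(\epsilon,\gamma)x$. This rotation sends $v$ to $-x$, and $\langle\tau_k(y)\rangle Z$ is an orthogonal invariant of $(v,y,f)$. After applying $\E$, these terms therefore give minus the derivative of $\langle\tau_k(y)\rangle Z$ with respect to $v$ in the direction $x$. Divided by $Z$, this cancels the first two summands of \eqref{firsttwo}. The last summand is $-(x,y)(\alpha^k+\beta^k)/2$, which proves \eqref{wardJ}.

The operator $\sL_k$ multiplies $e^{\tau(f)}$ by $-\Res z^{k+1}(W-f'/2,W-f'/2)$. So
\[
\frac{\E(\sL_ke^{\tau(f)})}{Z}=-\Res\frac{z^{k+1}(\chi,\chi)}{Y^2}+Nq\Res\frac{z^{k+1}}{Y^4}.
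\]
As $16q=(\alpha-\beta)^2$, the second term equals
\[
\frac{N(k+1)}{16}(\alpha^k+\beta^k)-\frac N8\cdot\frac{\alpha^{k+1}-\beta^{k+1}}{\alpha-\beta},
\]
which is zero for $k=-1,0$. The first term has the form $\alpha^{k+1}c_\alpha+\beta^{k+1}c_\beta$, with $c_\alpha,c_\beta$ independent of $k$. From \eqref{defZ} and homogeneity,
\[
\E\circ\partial=\partial_a\E=(\partial_\alpha+\partial_\beta)\E,\qquad\E\circ\sL_0=\big(\alpha\partial_\alpha+\beta\partial_\beta-(v,v)\big)\E .
\]
These two cases force $c_\alpha=\partial_\alpha\log Z-\frac{(v,v)}{\alpha-\beta}$ and $c_\beta=\partial_\beta\log Z+\frac{(v,v)}{\alpha-\beta}$. This proves \eqref{wardL}.
\end{proof}

Let $S$ be a K3 surface. Since $\E\circ\partial=\partial_a\E$, the map $\E$ sends $\D_v^0$ to $\C[q]$. Writing $[q^n]$ for the coefficient of $q^n$, put
\[
\phi_0(D)=(-1)^n[q^n]\,\E(\eta D).
\]
This functional is normalized and monodromy invariant, and
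\begin{equation}\label{fujiki}
\phi_0\big(\tau_1(x)^{2n}\big)=\frac{(2n)!}{2^nn!}\,(x,x)^n\qquad\text{for }x\in v^\perp .
\end{equation}

\begin{proposition}\label{gauss}
If $S$ is a K3 surface and $\tr A=1$, then $\phi_0\circ\cL_k^A=0$ for all $k$.
\end{proposition}

\begin{proof}
Put $\delta=\alpha-\beta$. Here $N=24$, so $\frac N{16}-\frac12\tr A=1$ and $(v,v)+\frac N8=2n+1$. Proposition \ref{ward} becomes
\[
\delta^{-2n-1}\E(\sP_{j-1}^AD)=\partial_\alpha\big(\alpha^j\delta^{-2n-1}\E D\big)+\partial_\beta\big(\beta^j\delta^{-2n-1}\E D\big).
\]
In the coordinates $(a,\delta)$ one has $\partial_\alpha=\frac12\partial_a+\partial_\delta$ and $\partial_\beta=\frac12\partial_a-\partial_\delta$. Taking the residue at $\delta=0$ removes the $\delta$-derivatives. Therefore
\[
[\delta^{2n}]\,\E(\sP^A_{\mathrm{inv}}D)=[\delta^{2n}]\sum_{j\ge0}\frac{(-1)^j}{j!}\,\partial_a\Big(\frac{\alpha^j+\beta^j}{2}\,\partial_a^j\,\E D\Big).
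\]
This sum telescopes to zero, and Lemma \ref{gauge} applies.
\end{proof}

\section{Solving the constraints}
In this section $S$ and $V$ are as in Theorem \ref{general}, so $\dim V\ge3$. I write $\sP_k$ and $\cL_k$ for $\sP_k^{A_S}$ and $\cL_k^{A_S}$.

\subsection{The traceless constraints}
A functional $\phi$ which vanishes in large degrees is the same as a polynomial $\Phi(f)=\phi(e^{\tau(f)})$. Decompose its arguments as
\[
f_i=t_i+s_i\epsilon+b_i,\qquad t_i\in V,\quad s_i\in\C,\quad b_i\in V'\oplus\C v .
\]
Let $\cS$ be the graded space of such functionals which satisfy $\phi\circ\sJ_k(A)=0$ for all $k\ge0$ and all traceless $A\in V\otimes V$. For these tensors $\sJ_0(A)=\sX_0(A)$, so the condition for $k=0$ is $\SO(V)$-invariance.

\begin{lemma}\label{span}
An $\SO(V)$-invariant solution $\phi$ vanishes outside degree $d$ and belongs to $\cS$.
\end{lemma}

\begin{proof}
On elements of degree $m$, one has $\cL_0=m-d+\sX_0(A_S)-u\partial$. This gives the first claim.

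For $g\in\SO(V)$, formula \eqref{simple} gives $g\cL_kg^{-1}-\cL_k=(k+1)\sJ_k(gA_S-A_S)$. So it suffices to show that the tensors $gA_S-A_S$ span the traceless part $\operatorname{Sym}^2_0V\oplus\bigwedge^2V$ of $V\otimes V$. This representation is a sum of distinct non-trivial irreducible ones, so it is enough that $A_S$ has a non-zero component in each. The symmetric part of $A_S$ is non-zero and degenerate, so it is not invariant. The skew part is non-zero. The space $\bigwedge^2V$ is reducible only if $\dim V=4$. In that case $p_g=1$, and $\overline\sigma_1\wedge\sigma_1$ represents a non-degenerate plane, so it is neither self-dual nor anti-self-dual.
\end{proof}

To get the \emph{leading term} of a polynomial $\Phi$, take its part of highest total degree in the $t_i$, and within that the part of highest total degree in the $s_i$. Here each variable counts with degree one.

\begin{lemma}\label{leading}
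If $\Phi\in\cS$ depends on the $t_i$, then its leading term is $c(b)\,(t_1,t_1)^js_1^m$ for some $j\ge1$, $m\ge0$ and some polynomial $c$.
\end{lemma}

\begin{proof}
View $x\otimes y$ as the endomorphism $\gamma\mapsto(x,\gamma)y$ of $V$, and let $A^*$ be the adjoint of $A$. Let $\nabla_i$ be the gradient with respect to $t_i$. For $k\ge1$ and $A$ traceless, the transpose of $\sJ_k(A)$ has a part which preserves the degree in $t$ and a part which lowers it by two. The first must annihilate the part $F$ of $\Phi$ of highest degree in $t$. By \eqref{defJ}, this means
\begin{equation}\label{pde}
\sum_{i\ge1}\Big(\nabla_{i+k}F,\Big(A-\frac{i}{i+k}A^*\Big)t_i\Big)=\sum_{i\ge1}\Big(\nabla_k\frac{\partial F}{\partial s_i},At_i\Big).
\end{equation}
Write $F=F_m+F_{m-1}+\cdots$ according to the degree in $s$, with $F_m\ne0$. The left side of \eqref{pde} vanishes on $F_m$.

Let $t_l$ be the last of the $t_i$ on which $F_m$ depends, and suppose that $l\ge2$. Taking $k=l-1$ gives $(\nabla_lF_m,(A-A^*/l)t_1)=0$. The map $A\mapsto A-A^*/l$ is a bijection of $\mathfrak{sl}(V)$, and $\mathfrak{sl}(V)t_1=V$ for $t_1\ne0$. So $\nabla_lF_m=0$, a contradiction. By $\SO(V)$-invariance it follows that
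\[
F_m=(t_1,t_1)^j\,h(s,b)\qquad\text{with }j\ge1 .
\]

For $k\ge2$ we now have $\nabla_kF_m=0$, so the left side of \eqref{pde} vanishes on $F_{m-1}$. By the same argument, $F_{m-1}$ does not depend on $t_l$ for $l\ge3$. The equation with $k=1$ then gives
\[
\big(\nabla_2F_{m-1},(A-\tfrac12A^*)t_1\big)=2j\,(t_1,t_1)^{j-1}\sum_{i\ge1}(t_1,At_i)\frac{\partial h}{\partial s_i}.
\]
At a point where $(t_1,t_1)\ne0$, choose a non-zero $x\in V$ orthogonal to $t_1$, and take $A=2x\otimes t_1+t_1\otimes x$. This tensor is traceless, $(A-\frac12A^*)t_1=0$, and $(t_1,At_i)=2(t_1,t_1)(x,t_i)$. Hence $\sum_{i\ge2}(x,t_i)\,\partial h/\partial s_i=0$. As the $t_i$ with $i\ge2$ are arbitrary, $h$ is independent of $s_2,s_3,\dots$.
\end{proof}

Expand \eqref{defZ} as $Z=\sum a^mq^jZ_{m,j}$. The polynomial $Z_{m,j}$ is a functional of degree $m+2j$.

\begin{proposition}\label{structure}
One has
\begin{equation}\label{decomp}
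\cS=\C[s,b]\ \oplus\bigoplus_{m\ge0,\ j\ge1}\C[b]\,Z_{m,j}.
\end{equation}
For $k\ge1$, composition with $\sP_k$ preserves $\cS$. For $\phi\in\cS$ and $k,l\ge1$,
\[
\phi\circ[\sP_l,\sP_k]=(k-l)\,\phi\circ\sP_{k+l}.
\]
\end{proposition}

\begin{proof}
Let $A\in V\otimes V$. The transpose of $\sJ_k(A)$ differentiates only in $t$ and $s$, so it is $\C[b]$-linear. On $\C[s,b]$ it acts as $-\tr A\cdot\partial/\partial s_k$ for $k\ge1$, and as $-\tr A$ for $k=0$. On $Z$ it acts by \eqref{wardJ}. So every summand in \eqref{decomp} lies in $\cS$.

In $\log Z$ the $t_i$ occur only quadratically, and always with a factor $q$. Hence $Z_{m,j}$ has degree at most $2j$ in $t$. With $t(z)=\sum t_iz^i$, its part of degree $2j$ is
\[
[a^m]\ \frac1{j!}\Big(-\frac12\big(t'(a),t'(a)\big)\Big)^je^{(v,f(a))}.
\]
Its leading term is thus a non-zero constant times $(t_1,t_1)^js_1^m$. This shows that the sum in \eqref{decomp} is direct. By Lemma \ref{leading}, subtracting leading terms reduces any element of $\cS$ to one of $\C[s,b]$. So \eqref{decomp} holds.

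The first paragraph also shows that the transposes of the $\sJ_k(A_S)$ preserve both $\C[s,b]$ and $\sum_{m,j\ge0}\C[b]Z_{m,j}$, and commute on each. These two spaces span $\cS$. By Lemma \ref{bracket}, the transposes of the $\sL_k$ preserve $\cS$ as well. The bracket now follows from Lemma \ref{bracket} and the identity $k(k+1)-l(l+1)=(k-l)(k+l+1)$.
\end{proof}

\subsection{Uniqueness}
Let $\mathfrak a\subset\D_v$ be the ideal generated by the $\tau_i(x)$ with $x\in V$.

\begin{lemma}\label{vanish}
Let $\phi\in\cS$. Suppose that $\phi\circ Q_k=0$ for all $k\ge1$, where either $Q_k=\sP_k$ for all $k$ or $Q_k=\cL_k$ for all $k$.
\begin{enumerate}
\item[(i)] If $\phi(u^mD)=0$ for all $m\ge0$ and all basic $D$ of type \textup{(II)}, then $\phi(\mathfrak a)=0$.
\item[(ii)] If $\phi(u^mD)=0$ for all $m\ge0$ and all basic $D$, then $\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B\subset\D_v$ be generated by the $u_i$ and the $\tau_i(\gamma)$ with $\gamma\in\Lambda_0$, so that $\D_v=B[\tau_1(v),\tau_2(v),\dots]$. Restricting $\phi$ to $B$ amounts to setting the $v$-components of the $b_i$ to zero. By $\C[b]$-linearity, the resulting polynomial still lies in $\cS$. If it depended on $t$, Lemma \ref{leading} would give $\phi(u^mD)\ne0$ for some $D$ of type (II). So $\phi(\mathfrak a\cap B)=0$ in case (i), and $\phi(B)=0$ in case (ii).

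Let $\mathfrak b=\mathfrak a$ in case (i) and $\mathfrak b=\D_v$ in case (ii). Each $Q_k$ preserves $\mathfrak b$. Use monomials in a basis of $\Lambda$ adapted to $V\oplus V'\oplus\C\epsilon\oplus\C v$. Order them first by the number of factors $\tau_i(v)$, and then by the sum of the indices of these factors. A monomial of $\mathfrak b$ which is not in $B$ has the form $\tau_k(v)D$ with $k\ge1$ and $D\in\mathfrak b$. Since
\[
(\tau_i,\tau_j)\equiv\tau_i(v)u_j+u_i\tau_j(v)\pmod B,
\]
and the derivations in $Q_k$ do not increase the number of factors $\tau_i(v)$, we have
\[
Q_kD=-2\tau_k(v)D+(\text{a combination of smaller monomials of }\mathfrak b).
\]
By induction, $\phi(\mathfrak b)=0$.
\end{proof}

Lemmas \ref{span} and \ref{vanish}(ii) prove the uniqueness in Theorem \ref{general}.

\subsection{Existence}
The proof is a count of primary states, in the manner of the no-ghost theorem \cite{GT}. Let $\mathcal P\subset\cS$ consist of the functionals with $\phi\circ\sP_k=0$ for all $k\ge1$. Let $\mathcal B\subset\D_v$ be spanned by the monomials $u^mD$ with $m\ge0$ and $D$ basic. Denote Hilbert series by $h$, and let $\Pi$ be the generating series of partitions. Inequalities between series are meant coefficientwise.

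By Lemma \ref{vanish}(ii), restriction to $\mathcal B$ is injective on $\mathcal P$, so $h_{\mathcal P}\le h_{\mathcal B}$. By \eqref{decomp}, $h_{\cS}=\Pi\,h_{\mathcal B}$, where $\Pi$ accounts for the $v$-components of the $b_i$. By Proposition \ref{structure}, the graded dual of $\cS$ is a module over the positive part of the Virasoro algebra. Its space of coinvariants is the graded dual of $\mathcal P$, and a graded lift of this space generates the module. The Poincar\'e--Birkhoff--Witt theorem gives $h_{\cS}\le\Pi\,h_{\mathcal P}$. Hence $h_{\mathcal P}=h_{\mathcal B}$.

So there is a $\phi\in\mathcal P$ of degree $d$ which takes the prescribed values on the basic monomials of degree $d$, and which vanishes on $u^mD$ for $m\ge1$ and $D$ basic. It satisfies $\phi\circ\sP_0=(d-(v,v)-p_g)\phi=\phi$. Therefore
\[
\phi\circ\sP_{\mathrm{inv}}=\phi\circ\partial-\phi\circ\sP_0\partial=0 .
\]
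As $\sP_{\mathrm{inv}}$ takes values in $\D_v^0$, Lemma \ref{gauge} shows that $\phi\circ\eta$ is a solution. It is $\SO(V)$-invariant. Since $\partial$ preserves $\mathcal B$, we have $\eta D-D\in u\mathcal B$ for basic $D$. So $\phi\circ\eta$ has the prescribed values, and Theorem \ref{general} is proved.\qed

\section{The K3 case}
Let $S$ be a K3 surface, so that $d=2n$ and $(v,v)=2n-2$. Take $V=\Lambda_0$, and keep writing $\cL_k$ for $\cL_k^{A_S}$.

\subsection{Monodromy invariant solutions}

\begin{proposition}\label{rigid}
Every monodromy invariant solution $\phi$ is a multiple of $\phi_0$.
\end{proposition}

\begin{proof}
The subgroup $\SO(V)\subset G$ fixes $u$, so $\phi$ is $\SO(V)$-invariant on all of $\D_v$. By Lemma \ref{span}, it lies in $\cS$ and has degree $2n$. This settles the case $n=0$. Let $n\ge1$. By Proposition \ref{gauss} and \eqref{fujiki}, we may subtract a multiple of $\phi_0$ and assume that $\phi(\tau_1(x_0)^{2n})=0$. Since $V'=0$, Lemma \ref{vanish}(i) gives $\phi(\mathfrak a)=0$.

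For $g\in G$, the ideal $g\mathfrak a$ is stable under $\partial$, hence under $\eta$. By invariance $\phi$ vanishes on $g\mathfrak a\cap\D_v^0$, so $\phi=\phi\circ\eta$ vanishes on $g\mathfrak a$. The subspaces $gV$ span $v^\perp$, because for each $y\in v^\perp$ the Lie algebra of $G$ sends $x_0$ to $(x_0,x_0)y-(y,x_0)x_0$. So inside $\phi$ we may substitute $\tau_i=u_iv$ and $u_1=0$.

It remains to show that $\phi$ vanishes on $C=\mathbb R[u_2,u_3,\dots]$. After the substitution, \eqref{simple} gives
\[
\cL_kD=\sR_kD-(v,v)\sum_{i+j=k}u_iu_jD-(k+1)u_kD-\partial(u_{k+1}D)
\]
for $D\in C$ and $k\ge2$. If $n=1$, then $\cL_21=-6u_2$ spans the degree $2$ part of $C$, and we are done.

Let $n\ge2$, and put $d_k=k\,\partial/\partial u_k$. Consider the degree preserving operator $\mathcal H=\sum_{k\ge2}\cL_kd_k$ on $C$. Operators of this shape relate Virasoro singular vectors to the Calogero--Sutherland model \cite{AMOS}. We have $\phi\circ\mathcal H=0$, and
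\begin{align*}
\mathcal H={}&\sum_{i,j\ge2}\big(u_{i+j}d_id_j-(v,v)\,u_iu_jd_{i+j}\big)-\sum_{k\ge2}\big(2(v,v)+k+1\big)u_kd_k\\
&-\Big(\sum_{k\ge2}u_kd_{k+1}\Big)\Big(\sum_{k\ge2}u_{k+1}d_k\Big).
\end{align*}
Since $(v,v)>0$, there is a positive definite inner product on $C$ for which the adjoint of $d_k$ is $(v,v)u_k$. The first sum is then skew-adjoint. The second sum is positive definite in positive degree. The two factors in the last term are adjoint to each other. Hence $\langle\mathcal HD,D\rangle<0$ for every non-zero $D$ of degree $2n$. So $\mathcal H$ is invertible in that degree, and $\phi=0$.
\end{proof}

The next two subsections show that
\begin{equation}\label{identify}
\int_M=\phi_0 .
\end{equation}
Both sides are normalized, so it is enough to compare them on $\D_v^0$ in degree $2n$.

\subsection{The case $\dim M>2$}
First let $M=S^{[n]}$. Then $\int_M$ is a solution by Theorem \ref{known} and Lemma \ref{compare}, and it is monodromy invariant by \eqref{transport}. By Proposition \ref{rigid}, it is a multiple of $\phi_0$. For $x\in H^2(S)$, the class $-\tau_1(x)$ comes from the symmetric class $x_1+\dots+x_n$ on $S^n$. So
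\[
\int_{S^{[n]}}\tau_1(x)^{2n}=\frac1{n!}\int_{S^n}(x_1+\dots+x_n)^{2n}=\frac{(2n)!}{2^nn!}(x,x)^n .
\]
By \eqref{fujiki} the multiple is $1$.

For any other $M$ of dimension $2n$, Witt's theorem gives an isometry of $\Lambda$ which sends $v$ to the Mukai vector of $S^{[n]}$. On $\D_v^0$, both sides of \eqref{identify} are compatible with it, by \eqref{transport} and \eqref{defZ}.

\subsection{The case $\dim M\le2$}
If $M$ is a point there is nothing to prove. If $\dim M=2$, then $M$ is a K3 surface. The cohomological Fourier--Mukai transform is an isometry of Mukai lattices; see \cite[Section 2.4]{Ob}. Hence so is the map $x\mapsto(U,x)\sqrt{\td_M}$ from $\Lambda$ to $H^*(M,\C)$. Written out, this says that the elements
\[
D_{x,y}=\tau_1(x)\tau_1(y)-\tfrac12(v,x)\tau_2(y)-\tfrac12(v,y)\tau_2(x)
\]
satisfy $\int_MD_{x,y}=(x,y)+2(v,x)(v,y)$. They span the degree $2$ part of $\D_v^0$. By \eqref{moments} with $f=0$, the functional $\phi_0$ takes the same values on them. This proves \eqref{identify}.

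\subsection{Proof of Theorem \ref{main}}
Part (i) follows from \eqref{identify} and Proposition \ref{gauss}. Part (ii) then follows from Proposition \ref{rigid}.

In (iii), the right side is contained in the left by (i). Let $\phi$ be any functional which vanishes on the right side. Then $\phi$ is a solution. For $x,y\in v^\perp$, the tensor $A=A_S+x\otimes y-y\otimes x$ has trace $1$, and \eqref{defJ} and \eqref{defL} give
\[
(\cL_0^A-\cL_0^{A_S})D=2\sX_0(x,y)D\qquad\text{for }D\in\D_v^0 .
\]
So $\phi$ is monodromy invariant, and by (ii) it is a multiple of $\int_M$. The right side therefore has codimension one in $\D_v$, and equality holds.\qed

\begin{remark}
The trace condition in Theorem \ref{main}(i) is necessary. For $D\in\D_v^0$ one has $\cL_0^AD=(\sP_0^A-1)D$, so \eqref{wardJ} and \eqref{identify} give $\int_M\cL_0^AD=(1-\tr A)\int_MD$.
\end{remark}

\end{document}
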